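\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathcal{E}}
\newcommand{\AP}{\mathbb{AP}}
\newcommand{\tp}{\boxtimes}
\newcommand{\inv}{\operatorname{Inv}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sap}{{\operatorname{SAP}}}

\begin{document}

\title{Godement's decomposition for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
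\maketitle

\begin{abstract}
Das and Daws showed that the Eberlein compactification of a Kac algebra is an extension of the reduced quantum Bohr compactification by the left kernel $\E_0$ of the invariant mean. We prove a decomposition theorem for every locally compact quantum group, both for matrix coefficients and at the algebra level. In general the kernel is $\E_0+\E_0^*$, and the quotient map is completely positive. We then show that neither change can be avoided. There is a unimodular quantum group with an irreducible, infinite-dimensional unitary corepresentation whose tensor product with another has a non-zero invariant vector. For this quantum group, $\E_0$ is not an ideal. The example is built from a weighted tree.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group. The coefficients of unitary representations of $G$ are uniformly dense in a $C^*$-algebra $\E(G)$, the Eberlein algebra, which carries a unique invariant mean $M$. By a theorem going back to Godement, \cite{G}, every member of $\E(G)$ is the sum of an almost periodic function and a function $f$ with $\ip{M}{|f|^2}=0$. Behind this lies the fact that invariant vectors in a tensor product of two representations can only come from finite-dimensional subrepresentations.

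For a locally compact quantum group $\G$, Das and Daws constructed in \cite{dd} the Eberlein compactification $\E(\G)$ and its invariant mean $M$. The role of the almost periodic functions is taken by So{\l}tan's Bohr compactification $\AP(\G)$, \cite{soltan}, whose reduced form we denote by $C(\G^\sap)$. Set $\E_0(\G)=\{x\in\E(\G):\ip{M}{x^*x}=0\}$. For Kac algebras, and more generally when the scaling group is trivial, \cite[Section~7]{dd} gives a short exact sequence of $C^*$-algebras
\begin{equation}\label{eq:kac}
0\rightarrow\E_0(\G)\rightarrow\E(\G)\rightarrow C(\G^\sap)\rightarrow0,
\end{equation}
which splits if $\AP(\G)$ is reduced.

Several ingredients have since been studied without the Kac hypothesis. Viselter, \cite{vis}, developed two notions of weak mixing, which agree for Kac algebras and for discrete quantum groups. Das, Daws and Salmi, \cite{dds}, showed that when $\G$ is unimodular, every finite-dimensional unitary corepresentation comes from $\AP(\G)$. Invariant means on larger spaces are considered in \cite{krs,kuz}. As far as we know, the decomposition of $\E(\G)$ has not been extended to general $\G$, and it has not been decided whether (\ref{eq:kac}) always holds.

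We settle both matters. Theorem~\ref{thm:main} gives, for \emph{every} locally compact quantum group, an exact sequence
\[ 0\rightarrow\E_0(\G)+\E_0(\G)^*\rightarrow\E(\G)\xrightarrow{\ q\ }C(\G^\sap)\rightarrow0 \]
in which $q$ is unital and completely positive. The kernel is complementary to $\AP(\G)$ exactly when $\AP(\G)$ is reduced. We determine when this sequence is (\ref{eq:kac}); this happens, for instance, for all discrete quantum groups. However, Theorem~\ref{thm:example} shows that (\ref{eq:kac}) is false in general: we find $\G$ and $x\in\E(\G)$ with
\[ \ip{M}{x^*x}=0,\qquad \ip{M}{xx^*}>0. \]
This $\G$ is unimodular, so by \cite{dds} its finite-dimensional corepresentations are all well-behaved. The obstruction is an infinite-dimensional one.

After fixing notation, we prove the decomposition theorems in Section~\ref{sec:decomp}. Section~\ref{sec:graphs} gives a way to construct quantum groups from weighted graphs, and Section~\ref{sec:example} applies it to obtain the example.

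\section{Notation and setting}\label{sec:note}

We follow the conventions of \cite{dd}. Throughout, $\G$ is a locally compact quantum group, \cite{kv}, and a \emph{corepresentation} is a unitary $U\in M(C_0^u(\G)\otimes\mc B_0(H))$ with $(\Delta\otimes\id)(U)=U_{13}U_{23}$. Its \emph{coefficients} are the elements $(\id\otimes\omega)(U)$ with $\omega\in\mc B(H)_*$. We write $U\tp V=U_{12}V_{13}$, and $\inv(U)$ for the space of invariant vectors. The orthogonal complement of an invariant subspace is invariant. Replacing $C_0^u(\G)$ by $C_0(\G)$ gives the same corepresentations, intertwiners and tensor products, \cite{ku}.

A finite-dimensional corepresentation $(u_{ij})$ is \emph{admissible} if the matrix $(u_{ij}^*)$ is invertible. The coefficients of admissible corepresentations span a dense subspace of the compact quantum group $\AP=\AP(\G)$, see \cite{daws,soltan}. In particular, admissible corepresentations are closed under tensor products and sub-corepresentations. Each one, $A$ say, has an admissible conjugate $\bar A$, and both $A\tp\bar A$ and $\bar A\tp A$ have invariant vectors of full rank. Let $\phi:\AP\rightarrow C(\G^\sap)$ be the reducing morphism, and let $h$ be the faithful Haar state of $C(\G^\sap)$.

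By \cite[Theorem~5.1]{dd}, $\E=\E(\G)$ is the largest unital $C^*$-subalgebra of $M(C_0^u(\G))$ which is the closure of the set of coefficients of some corepresentation. Fix such a corepresentation $U_\G$. If the coefficients of $U$ lie in $\E$, then \cite[Theorem~4.7]{dd}, applied to $U\oplus U_\G$, shows that
\begin{equation}\label{eq:mean}
(M\otimes\id)(U)\text{ is the orthogonal projection onto }\inv(U).
\end{equation}
We have $\AP\subseteq\E$, and $M=h\circ\phi$ on $\AP$, \cite[Proposition~6.1]{dd}. As $M$ is a state, $\E_0=\E_0(\G)$ is a closed left ideal.

Our example comes from an \emph{algebraic quantum group}, meaning a multiplier Hopf $*$-algebra $(\mc A,\Delta)$ with a non-zero positive right invariant functional $\psi$. We use the following facts from \cite{vd,kvd}, summarised in \cite[Section~1]{ku2}. Right invariant functionals are unique up to a scalar. There are automorphisms $\sigma,\sigma'$ of $\mc A$ and an invertible group-like multiplier $\delta$ with
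\begin{equation}\label{eq:modular}
\begin{gathered}
\psi(xy)=\psi(y\sigma'(x)),\qquad (\id\otimes\psi)\Delta(x)=\psi(x)\delta^{-1},\qquad \sigma'(x)=\delta\sigma(x)\delta^{-1},\\
\Delta\sigma=(S^2\otimes\sigma)\Delta,\qquad \Delta\sigma'=(\sigma'\otimes S^{-2})\Delta .
\end{gathered}
\end{equation}
The dual of $\mc A$, with the opposite coproduct, completes to a locally compact quantum group $\G$. The tensor $C^*$-category of corepresentations of $\G$ is isomorphic to that of non-degenerate $*$-representations of $\mc A$, by a functor which is the identity on Hilbert spaces and intertwiners, \cite[Section~3.2]{bct}. Finally, the modular element of the dual is the character $\epsilon\circ\sigma^{-1}$, where $\epsilon$ is the counit, see \cite{dvw}.

\section{Decompositions}\label{sec:decomp}

The \emph{supports} of a vector $\Xi\in K\otimes H$ are the smallest closed subspaces $K'\subseteq K$ and $H'\subseteq H$ with $\Xi\in K'\otimes H'$.

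\begin{lemma}\label{lem:schmidt}
Let $\Xi=\sum_i\lambda_i^{1/2}f_i\otimes e_i$ be a unit vector in $\inv(V\tp U)$, where $\lambda_i>0$ and $(f_i),(e_i)$ are orthonormal. Then the supports of $\Xi$ are invariant, and the matrices of the restrictions of $V$ and $U$ to them satisfy
\begin{equation}\label{eq:conj}
v_{ij}=(\lambda_j/\lambda_i)^{1/2}u_{ij}^*.
\end{equation}
These elements lie in $\E$, and $\ip{M}{u_{ii}^*u_{ii}}=\ip{M}{v_{ii}v_{ii}^*}\geq\lambda_i$. If $\Xi$ has finite rank, both restrictions are admissible.
\end{lemma}
\begin{proof}
Represent $C_0^u(\G)$ faithfully and non-degenerately. Then $U_{13}(\zeta\otimes\Xi)=V_{12}^*(\zeta\otimes\Xi)$ for every vector $\zeta$. So the second support is invariant for $U$, and the first for $V^*$, hence for $V$. Comparing the components along $f_j\otimes e_i$ gives (\ref{eq:conj}), and with it the last claim.

Restrict $U$ and $V$ to the supports. By (\ref{eq:conj}), the coefficients of the direct sum of all finite tensor products of copies of $U$ and $V$ are dense in a unital $C^*$-algebra, which is therefore contained in $\E$. Finally, $u_{ii}^*u_{ii}=v_{ii}u_{ii}$ is the coefficient of $V\tp U$ at $f_i\otimes e_i$. By (\ref{eq:mean}), its mean is at least $|(f_i\otimes e_i|\Xi)|^2=\lambda_i$.
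\end{proof}

Let $U$ act on $H$. Let $H^l$ be the closed span of the supports in $H$ of the vectors in $\inv(V\tp U)$, as $V$ varies. Define $H^r$ likewise, using $\inv(U\tp V)$. Let $H_c$ be the closed span of the admissible sub-corepresentations; this is the space of compact vectors of \cite[Section~6.1]{dd}. The use of a compact intertwiner in the next proof is familiar from the Kac case, compare \cite{cn,ks}.

\begin{lemma}\label{lem:meet}
The subspaces $H^l,H^r,H_c$ are invariant, their projections commute, and $H^l\cap H^r=H_c$.
\end{lemma}
\begin{proof}
Each is invariant for $U$, by Lemma~\ref{lem:schmidt}, and is preserved by every self-intertwiner of $U$. So the projections lie in the centre of the algebra of self-intertwiners. The existence of conjugates gives $H_c\subseteq H^l\cap H^r$.

For the converse, restrict to $(H^l\cap H^r)\ominus H_c$. We may thus suppose that $H=H^l=H^r$ and $H_c=\{0\}$. If $H\neq\{0\}$, there are $\Xi\in\inv(V\tp U)$ and $\Xi'\in\inv(U\tp V')$ whose supports in $H$ are not orthogonal. We may suppose that $V$ acts on the first support of $\Xi$. The operator
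\[ T=(\Xi^*\otimes1)(1\otimes\Xi') \]
intertwines $V$ with $V'$, as it is a composite of intertwiners through $V\tp U\tp V'$. In the notation of Lemma~\ref{lem:schmidt}, $Tf_i=\lambda_i^{1/2}(e_i^*\otimes1)\Xi'$, so $T$ is non-zero and Hilbert--Schmidt. Let $Q$ be a non-zero finite-rank spectral projection of $T^*T$. Then $(Q\otimes1)\Xi$ is a non-zero invariant vector of finite rank. So $H_c\neq\{0\}$, a contradiction.
\end{proof}

Set $H_l=H^l\ominus H_c$, $H_r=H^r\ominus H_c$ and $H_0=(H^l+H^r)^\perp$.

\begin{theorem}\label{thm:coeff}
Every corepresentation decomposes as $U=U_c\oplus U_l\oplus U_r\oplus U_0$ on $H_c\oplus H_l\oplus H_r\oplus H_0$. The coefficients of $U_c$ lie in $\AP$, and those of $U_l\oplus U_r$ lie in $\E$. Let $U'$ be a sub-corepresentation of $U$ with coefficients in $\E$. Then:
\begin{enumerate}
\item all coefficients of $U'$ lie in $\E_0$ if and only if $U'$ is contained in $U_r\oplus U_0$;
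\item all coefficients of $U'$ lie in $\E_0^*$ if and only if $U'$ is contained in $U_l\oplus U_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertions follow from the two lemmas. Notice that $U'$ is contained in $U_r\oplus U_0$ exactly when $\inv(V\tp U')=\{0\}$ for all $V$. If this holds, and $x$ is a coefficient of $U'$, then (\ref{eq:mean}) gives $\ip{M}{yx}=0$ for every coefficient $y$ of $U_\G$. Letting $y\rightarrow x^*$ shows that $x\in\E_0$. If it fails, Lemma~\ref{lem:schmidt} provides a coefficient outside $\E_0$. This proves (1), and (2) is symmetric.
\end{proof}

\subsection{At the algebra level}

\begin{theorem}\label{thm:main}
Let $\G$ be any locally compact quantum group. Then $\phi$ extends to a unital completely positive map $q:\E\rightarrow C(\G^\sap)$ with $M=h\circ q$ and $\ker q=\E_0+\E_0^*$. Consequently
\[ \E=\AP+\E_0+\E_0^*,\qquad \AP\cap(\E_0+\E_0^*)=\ker\phi, \]
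and $\E=\AP\oplus(\E_0+\E_0^*)$ if and only if $\AP$ is reduced.
\end{theorem}
\begin{proof}
In the GNS space of $M$, the closure of $\AP$ is $L^2(\G^\sap)$. Let $q$ be the compression of the GNS representation to this subspace. Then $q$ is unital and completely positive, and extends $\phi$.

Let $U$ be the restriction of $U_\G$ to $H_c^\perp$, and let $A,B$ be admissible. A non-zero vector in $\inv(A\tp U\tp B)$ would give a non-zero intertwiner
\[ \bar A\tp\bar B\rightarrow\bar A\tp A\tp U\tp B\tp\bar B\rightarrow U, \]
whose range would be an admissible sub-corepresentation. So there is no such vector. Thus $\ip{M}{axb}=0$ for $a,b\in\AP$ and every coefficient $x$ of $U$, that is, $q(x)=0$. By density, $q$ maps into $C(\G^\sap)$, and clearly $h\circ q=M$. As $h(q(x)^*q(x))\leq\ip{M}{x^*x}$ and $h$ is faithful, $q$ vanishes on $J=\E_0+\E_0^*$.

We recall the standard argument that $J$ is closed. Let $(e_\alpha)$ be a right approximate identity of $\E_0$ consisting of positive contractions. If $x\in\overline J$ then $(1-e_\alpha)x(1-e_\alpha)\rightarrow0$, while
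\[ x-(1-e_\alpha)x(1-e_\alpha)=xe_\alpha+e_\alpha x(1-e_\alpha). \]
The terms on the right lie in $\E_0$ and $\E_0^*$, and have norm at most $\|x\|$. Iterating, and summing two geometric series, gives $x\in J$.

Now let $x\in\ker q$ and $\varepsilon>0$. By Theorem~\ref{thm:coeff} for $U_\G$, there are $a\in\AP$ and $y\in J$ with $\|x-a-y\|<\varepsilon$. Then $\|\phi(a)\|<\varepsilon$, so $a$ is within $\varepsilon$ of $\ker\phi\subseteq\E_0$. Hence $x\in\overline J=J$. The remaining claims follow because $\phi$ is onto.
\end{proof}

\begin{corollary}\label{cor:twosided}
The following are equivalent:
\begin{enumerate}
\item $\E_0$ is a two-sided ideal;
\item $H_l=H_r=\{0\}$ for every corepresentation;
\item $q$ is a $*$-homomorphism.
\end{enumerate}
In this case (\ref{eq:kac}) is a short exact sequence of $C^*$-algebras.
\end{corollary}
\begin{proof}
If (1) holds then $\E_0=\E_0^*$, and Theorem~\ref{thm:coeff} gives (2). If (2) holds then $\AP+(\E_0\cap\E_0^*)$ is dense in $\E$. For $x\in\E_0\cap\E_0^*$ we have $q(x^*x)=q(xx^*)=0$, so this dense subspace lies in the multiplicative domain of $q$. If (3) holds then $\E_0=\ker q$, as $h$ is faithful.
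\end{proof}

By \cite[Section~7]{dd} these conditions hold when the scaling group is trivial. Here is another case; compare the treatment of discrete quantum groups in \cite{vis}.

\begin{proposition}
The conditions of Corollary~\ref{cor:twosided} hold if $C_0(\G)$ has a faithful family of tracial states. In particular, they hold for every discrete quantum group.
\end{proposition}
\begin{proof}
Take $\Xi$ as in Lemma~\ref{lem:schmidt}, and work in $M(C_0(\G))$. Unitarity and (\ref{eq:conj}) give $\sum_ju_{ij}u_{ij}^*=1$ and $\sum_j\lambda_ju_{ij}^*u_{ij}=\lambda_i$, with strict convergence. So $\sum_j(\lambda_i-\lambda_j)\operatorname{tr}(u_{ij}^*u_{ij})=0$ for every tracial state $\operatorname{tr}$. If $\lambda_i$ is maximal, it follows that $u_{ij}=0$ whenever $\lambda_j<\lambda_i$. Thus the finitely many $e_i$ with $\lambda_i$ maximal span an invariant subspace. Cutting $\Xi$ down to it gives an invariant vector of finite rank, so both $U$ and $V$ have admissible sub-corepresentations. Applying this to $U_l$ and $U_r$ shows that they are zero.
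\end{proof}

\section{Quantum groups from weighted graphs}\label{sec:graphs}

Rollier and Vaes, \cite{rv}, and Rollier, \cite{rol}, obtain algebraic quantum groups as quantum symmetries of locally finite structures, by a Tannaka--Krein argument. We need a variant which starts from one given symmetry, and we prove it directly. The data is a form of Ocneanu's biunitary connections; for the weights, compare \cite{dy}.

Fix a countable set $I$ and numbers $\lambda_i>0$, for $i\in I$. A \emph{weighted graph} is a countable directed graph in which each edge $e$, from $s(e)$ to $t(e)$, has a weight $\rho(e)>0$.

\begin{definition}
A \emph{realisation} of a weighted graph consists of non-zero finite-dimensional Hilbert spaces $K_m$ and positive invertible $D_m\in\mc B(K_m)$, for each vertex $m$, and of operators $a_{e,i}:K_{t(e)}\rightarrow K_{s(e)}$. For fixed $e$ only finitely many $a_{e,i}$ may be non-zero, and for fixed $i$ and $m$ only finitely many edges at $m$ may have $a_{e,i}\neq0$. We require that
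\begin{align}
\sum_i a_{e,i}^*a_{e',i}&=\delta_{e,e'}\quad(s(e)=s(e')), & \sum_{s(e)=m}a_{e,i}a_{e,j}^*&=\delta_{i,j},\label{eq:r1}\\
\sum_i\lambda_ia_{e,i}a_{e',i}^*&=\delta_{e,e'}\rho(e)\quad(t(e)=t(e')), & \sum_{t(e)=m}\rho(e)^{-1}a_{e,i}^*a_{e,j}&=\delta_{i,j}\lambda_i^{-1},\label{eq:r2}\\
\lambda_ia_{e,i}D_{t(e)}&=\rho(e)D_{s(e)}a_{e,i}.\label{eq:r3}
\end{align}
\end{definition}

For the reversed edge $\bar e$, set $\rho(\bar e)=\rho(e)^{-1}$ and $a_{\bar e,i}=(\lambda_i/\rho(e))^{1/2}a_{e,i}^*$. This gives a realisation with respect to $(\lambda_i^{-1})$, conditions (\ref{eq:r1}) and (\ref{eq:r2}) being exchanged.

Let $w$ be a word of length $r\geq0$ in the letters $+$ and $-$. A \emph{path of type $w$} is a composable sequence $\gamma=e_1\cdots e_r$ of edges and reversed edges, as prescribed by $w$. Paths of the empty type are vertices. For $i\in I^r$ set
\[ a_{\gamma,i}=a_{e_1,i_1}\cdots a_{e_r,i_r},\qquad \rho(\gamma)=\prod_k\rho(e_k),\qquad \lambda_i=\prod_k\lambda_{i_k}^{\pm1}, \]
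with signs given by $w$. Summing over one step at a time shows that the paths of type $w$ again satisfy the conditions of the definition. Let $H_w=\ell^2(I)^{\otimes r}$ and $\mc H=\bigoplus_wH_w$. By (\ref{eq:r1}), the columns
\[ a_\gamma=(a_{\gamma,i})_i:K_{t(\gamma)}\rightarrow H_w\otimes K_m, \]
for the paths $\gamma$ of type $w$ starting at $m$, are isometries whose ranges decompose $H_w\otimes K_m$ orthogonally.

\begin{definition}
Let $\mc H(m,n)\subseteq\mc H$ be the closed span of the vectors $\zeta(\gamma;\xi,\eta)=\big((a_{\gamma,i}\xi|\eta)\big)_i$, where $\gamma$ is a path of any type from $m$ to $n$, and $\xi\in K_n$, $\eta\in K_m$. Write $m\sim m'$ if each $\mc H(m,n)$ is orthogonal to all but finitely many of the $\mc H(m',n')$, and conversely. The realisation is \emph{proper} if $m\sim m'$ for all vertices $m,m'$.
\end{definition}

For a group acting on a set, this says that the point stabilisers are commensurable. Call a vertex $m$ a \emph{point} if $K_m=\C$ and $D_m=1$. In that case $\mc H=\bigoplus_n\mc H(m,n)$, and so
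\begin{equation}\label{eq:trans}
m'\sim m,\quad m\sim m'',\quad m\text{ a point}\quad\Longrightarrow\quad m'\sim m''.
\end{equation}
For the rest of this section, fix a proper realisation which has a point.

\subsection{The multiplier Hopf algebra}

Let $B$ be the algebraic direct sum of the algebras $B_m=\mc B(K_m)$. Set $\theta(b)=\sum_m\Tr(D_mb_m)$, and let $L$ be the completion of $B$ for $(b|c)=\theta(c^*b)$. Fix an orthonormal basis of each $B_m$. For a point $m$ we take the unit $1_m$, and write $m$ for it in subscripts. Define
\[ \alpha^w_{ij}:B\rightarrow B;\qquad \alpha^w_{ij}(b)=\sum_{\gamma\text{ of type }w}a_{\gamma,i}\,b_{t(\gamma)}\,a_{\gamma,j}^*, \]
where each term is placed in $B_{s(\gamma)}$. We drop $w$ when it is fixed. From (\ref{eq:r1})--(\ref{eq:r3}),
\begin{equation}\label{eq:hom}
\alpha_{ij}(bc)=\sum_k\alpha_{ik}(b)\alpha_{kj}(c),\qquad \alpha_{ij}(b^*)=\alpha_{ji}(b)^*,\qquad \theta\circ\alpha_{ij}=\delta_{i,j}\theta.
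\end{equation}
By (\ref{eq:r3}), the adjoint of $\alpha_{ij}$ for the inner product is
\begin{equation}\label{eq:adj}
(\alpha^w_{ij})^*(c)=\sum_\gamma\frac{\lambda_j}{\rho(\gamma)}\,a_{\gamma,i}^*\,c_{s(\gamma)}\,a_{\gamma,j}=(\lambda_j/\lambda_i)^{1/2}\alpha^{\bar w}_{\bar\imath\bar\jmath}(c).
\end{equation}
Here $\bar w$ is the type of the reversed paths, and $\bar\imath$ is $i$ read backwards. Now (\ref{eq:hom}) gives $\sum_i\alpha_{ij}^*\alpha_{ik}=\delta_{j,k}$. Using (\ref{eq:adj}), then the first part of (\ref{eq:r2}), and then the second part of (\ref{eq:r1}), we also get $\sum_j\alpha_{ij}\alpha_{kj}^*=\delta_{i,k}$. All these sums are finite on each element of $B$. So $(\alpha^w_{ij})_{i,j}$ is a unitary on $H_w\otimes L$.

Let $N=\prod_w\mc B(H_w)$, acting on $\mc H$, with coordinate maps $\pi_w$. As $H_{ww'}=H_w\otimes H_{w'}$, there is a normal coassociative $*$-homomorphism $\Delta:N\rightarrow N\vnten N$ with $(\pi_w\otimes\pi_{w'})\Delta=\pi_{ww'}$. Our unitaries combine to a unitary $X\in N\vnten\mc B(L)$ with $(\Delta\otimes\id)(X)=X_{13}X_{23}$. Its entries $X_{b,c}\in N$, for $b,c\in B$, are given by
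\[ \pi_w(X_{b,c})_{ij}=(\alpha^w_{ij}(c)|b). \]
Let $\mc A(m,n)$ be the span of the $X_{b,c}$ with $b\in B_m$ and $c\in B_n$. By (\ref{eq:hom}) this space is self-adjoint, and its elements have range in $\mc H(m,n)$. Let $\mc A$ be the $*$-algebra generated by all the $\mc A(m,n)$. It is spanned by the entries $Z_{b,c}$ of the tensor powers $Z=X\tp\cdots\tp X$, where $b,c$ are tuples of basis elements. As $X$ is unitary, each $\pi_w$ is non-degenerate on $\mc A$.

\begin{proposition}
$(\mc A,\Delta)$ is a multiplier Hopf $*$-algebra with counit $\epsilon=\pi_\emptyset$. Its antipode satisfies
\begin{equation}\label{eq:s2}
\pi_w(S^2(x))_{ij}=(\lambda_i/\lambda_j)\pi_w(x)_{ij}.
\end{equation}
\end{proposition}
\begin{proof}
Define $\pi_w(S(x))_{ij}=(\lambda_i/\lambda_j)^{1/2}\pi_{\bar w}(x)_{\bar\jmath\bar\imath}$, for those $x\in N$ for which this gives an element of $N$. The map $S$ is injective and anti-multiplicative, and $S(X_{b,c})=X_{c,b}^*$ by (\ref{eq:adj}). So $S$ is an anti-automorphism of $\mc A$ which carries $\mc A(m,n)$ onto $\mc A(n,m)$. It satisfies (\ref{eq:s2}), and $S(Z_{b,c})=Z_{c,b}^*$.

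By properness, for fixed $m,n,m'$ we have $\mc A(m,n)\mc A(m',n')=\{0\}$ for all but finitely many $n'$. Applying $S$ and $*$, the same holds with any three of the four vertices fixed. By induction on the length of the tuples, for $y\in\mc A$ and fixed $b$, the products of $y$ with $Z_{b,f}$ or $Z_{f,b}$, in either order, vanish for all but finitely many $f$.

As $\Delta(Z_{b,c})=\sum_fZ_{b,f}\otimes Z_{f,c}$, the product of $\Delta(x)$ with $1\otimes y$ or $y\otimes1$, in either order, thus lies in the algebraic tensor product $\mc A\odot\mc A$, for $x,y\in\mc A$. The map $x\otimes y\mapsto(\id\otimes S)\big((1\otimes S^{-1}(y))\Delta(x)\big)$ sends $Z_{b,c}\otimes y$ to $\sum_fZ_{b,f}\otimes Z_{c,f}^*y$. As $Z$ is unitary, it is inverse to $x\otimes y\mapsto\Delta(x)(1\otimes y)$. In the same way, $y\otimes x\mapsto(y\otimes1)\Delta(x)$ is bijective. Unitarity of $Z$ also gives the antipode identities for $S$.
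\end{proof}

\subsection{The Haar functional}

Let $o$ be a point, and let $B^o$ be the sum of the $B_m$ over the connected component of $o$. By (\ref{eq:hom}), $\iota_o(c)=X_{o,c}$ defines a $*$-homomorphism $\iota_o:B^o\rightarrow\mc A$. It is injective, because $\iota_o(1_m)$ is the projection onto $\mc H(o,m)\neq\{0\}$. The next proof combines the Ces\`aro argument of \cite{vd2} with a standard manipulation of group-like projections, compare \cite{lvd}.

\begin{proposition}\label{prop:haar}
There is a positive right invariant functional $\psi_o$ on $\mc A$ with $\psi_o\circ\iota_o=\theta$. If $\theta$ is a trace on $B^o$, then $\psi_o(\iota_o(c)x)=\psi_o(x\iota_o(c))$ for $c\in B^o$ and $x\in\mc A$.
\end{proposition}
\begin{proof}
Write $\iota=\iota_o$, $C=\iota(B^o)$ and $p=X_{o,o}$. As $\Delta(\iota(c))=\sum_f\iota(f)\otimes X_{f,c}$, we have
\begin{equation}\label{eq:gl}
(p\otimes1)\Delta(\iota(c))=p\otimes\iota(c)=\Delta(\iota(c))(p\otimes1).
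\end{equation}
In particular $\Delta(p)\geq p\otimes p$. As $\mc H$ is separable, there is a normal state $\omega$ on $N$ with support $p$. Let $\nu$ be a weak$^*$ cluster point of the Ces\`aro means of its convolution powers. This is a state with $\nu(p)=1$. Define a positive map
\[ E:\mc A\rightarrow\mc A;\qquad E(x)=(\nu\otimes\id)\big((p\otimes1)\Delta(x)(p\otimes1)\big). \]
By (\ref{eq:gl}), $E$ fixes $C$ and is a $C$-bimodule map. We claim that $E(\mc A)=C$.

By the mean ergodic theorem, $Q=(\nu\otimes\id)(Z)$ is the projection onto the fixed vectors of the contraction $(\omega\otimes\id)(Z)$. Hence $E(Z_{b,c})=Z_{Qb,c}$; call this element $y$. As $Z$ is unitary and $\omega$ has support $p$, equality in the Cauchy--Schwarz inequality gives $(p\otimes Q)Z=p\otimes Q$. Applying $\Delta\otimes\id$, we get
\[ (\Delta(p)\otimes Q)Z_{13}=(\Delta(p)\otimes Q)Z_{23}^*. \]
So $\Delta(p)(y\otimes1)=\Delta(p)(1\otimes y')$ for some $y'\in N$. The matrix entries of $\Delta(p)$ in the second leg are the elements $\iota(\alpha^w_{ij}(1_o))$. Thus $\Delta(p)\in C''\vnten N$, and so $\iota(\alpha^w_{ij}(1_o))y\in C''$ for all $w,i,j$.

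If $\gamma$ is a path of type $w$ from $m$ to $o$, then by (\ref{eq:r2}) some finite sum $\sum_i\lambda_i\alpha^w_{ii}(1_o)$ dominates $\rho(\gamma)1_m$. It follows that $\iota(1_m)y\in\iota(1_m)C''=\iota(B_m)$. As $y\in\mc A$, the sum $y=\sum_m\iota(1_m)y$ is finite. So $y\in C$, as claimed.

Set $\psi_o=\theta\circ\iota^{-1}\circ E$. This is positive, and the trace property follows from the bimodule property. The formula for $E(Z_{b,c})$ shows that $(E\otimes\id)\Delta=\Delta E$, so it suffices to check right invariance on $C$. For $x\in\mc A$, the last part of (\ref{eq:hom}) gives
\[ (\psi_o\otimes\id)\big(\Delta(\iota(c))(1\otimes x)\big)=\sum_f\theta(f)X_{f,c}\,x=\theta(c)x. \qedhere \]
\end{proof}

So $\mc A$ is an algebraic quantum group. Let $\G$ be its dual, as in Section~\ref{sec:note}, and let $U_\pm$ be the corepresentations of $\G$ on $\ell^2(I)$ corresponding to $\pi_\pm$. Write $(e_i)$ for the standard basis of $\ell^2(I)$.

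\begin{lemma}\label{lem:vector}
If $\sum_i\lambda_i<\infty$, then $\Xi=\sum_i\lambda_i^{1/2}e_i\otimes e_i$ is invariant for $U_+\tp U_-$.
\end{lemma}
\begin{proof}
By (\ref{eq:adj}),
\[ \sum_j\lambda_j^{1/2}\alpha^+_{ij}\alpha^-_{kj}=\lambda_k^{1/2}\sum_j\alpha^+_{ij}(\alpha^+_{kj})^*=\delta_{i,k}\lambda_k^{1/2}. \]
So $\pi_{+-}(x)\Xi=\epsilon(x)\Xi$ for $x=X_{b,c}$, and hence for all $x\in\mc A$.
\end{proof}

\section{A one-sided example}\label{sec:example}

\begin{theorem}\label{thm:example}
There are a unimodular locally compact quantum group $\G$ and corepresentations $U,V$, with $U$ irreducible and infinite-dimensional, such that $\inv(U\tp V)\neq\{0\}$. Some coefficient $x\in\E(\G)$ of $U$ has
\[ \ip{M}{x^*x}=0,\qquad\ip{M}{xx^*}>0. \]
So $\E_0(\G)$ is not an ideal, $q$ is not multiplicative, and there is no exact sequence of $C^*$-algebras (\ref{eq:kac}).
\end{theorem}

We take $\ell^2(I)=\bigoplus_{k\geq1}E_k$, where $E_k=\C^2$, and $\lambda_i=2^{-k}$ for the two indices belonging to $E_k$. We first build a proper realisation of a tree in which each edge has a \emph{label} $k$, and involves only $E_k$. The tree will have an automorphism which preserves the weights but not the labels. This lets us join the spaces $E_k$ into one irreducible representation.

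\subsection{The trees}

Let $G$ be $SO(2)$ or $O(2)$, acting on $\C^2$ by real matrices. The McKay graph of $G$ has the irreducible representations $K_z$ as vertices, with $z$ joined to $z'$ when $K_{z'}$ occurs in $\C^2\otimes K_z$. For $SO(2)$ this is the \emph{line} $\mathbb Z$. For $O(2)$ it is the \emph{fork}: a ray $V_1,V_2,\ldots$ of two-dimensional representations, with two leaves, $1$ and $\det$, joined to $V_1$. In each case the trivial representation is the \emph{base}.

Both graphs are bipartite. A \emph{piece} is a line or a fork, with a label $k\geq1$ and a choice of one class of vertices as \emph{sources}. The other vertices are \emph{targets}, and edges run from sources to targets. We write $L_k^s,L_k^t,F_k^s,F_k^t$ for the four pieces with label $k$, the superscript showing whether the base is a source or a target.

For each edge of a piece, choose an isometric $G$-intertwiner $a_e:K_{t(e)}\rightarrow E_k\otimes K_{s(e)}$, and set
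\begin{equation}\label{eq:weight}
\rho(e)=2^{-k}\dim K_{t(e)}/\dim K_{s(e)}.
\end{equation}
Then $a_{\bar e}$ is also an intertwiner. It is isometric, by Schur's lemma and a comparison of traces. So (\ref{eq:r1}) and (\ref{eq:r2}) hold, at sources and at targets respectively, for the indices belonging to $E_k$. On a line we choose the maps so that every step from $z$ to $z\pm1$ is given by the same weight vector $\varepsilon_\pm\in E_k$, where $\varepsilon_-=\overline{\varepsilon_+}$.

From a piece $P$ we grow a tree $Y(P)$. Declare all vertices of $P$ to be \emph{new}. At each new vertex $m$ of a piece with label $k$, attach further pieces by their bases, as follows:
\begin{itemize}
\item if $m$ is a source, attach $L_l^s$ for $l<k$, $F_l^s$ for $l>k$, and $L_l^t$ for all $l$;
\item if $m$ is a target, attach $F_l^t$ for $l<k$, $L_l^t$ for $l>k$, and $F_l^s$ for all $l$.
\end{itemize}
The vertices of the attached pieces, other than their bases, are new, and we repeat indefinitely. The dependence on the order of the labels recalls Hasebe's ordered free product, \cite{has}.

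To the vertex $z$ of a piece attached at $m$ we assign the space $K_z\otimes K_m$, and to the edges of that piece the maps $a_e\otimes1$. Set $D_m=\dim K_m$ everywhere. Every vertex of $Y(P)$ is a source in exactly one piece with each label, and a target in exactly one piece with each label. So (\ref{eq:r1}) and (\ref{eq:r2}) hold, and (\ref{eq:r3}) follows from (\ref{eq:weight}). We have a realisation.

Listing the pieces at the base shows that, as realised trees with a base,
\begin{equation}\label{eq:recentre}
Y(L_k^s)\cong Y(F_{k+1}^s),\qquad Y(F_k^t)\cong Y(L_{k+1}^t),\qquad Y(F_1^s)\cong Y(L_1^t).
\end{equation}
Let $Y=Y(F_1^s)$, with base $o$.

\subsection{Properness}

\begin{lemma}\label{lem:move}
Let $P$ be a line and $P'$ a fork with the same label and superscript. Let $m,m'$ be the bases of $Y(P),Y(P')$. Then $m\sim m'$, and
\begin{equation}\label{eq:index2}
\mc H(m,m)=\mc H(m',m')\oplus\mc H(m',\det),
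\end{equation}
where $\det$ is the other leaf of $P'$.
\end{lemma}
\begin{proof}
The tree $Y(P)$ consists of $P$, with a copy of one fixed tree hanging at each source, and a copy of another at each target. The same two trees serve for $P'$. Write the vertices as $(u,z)$, with $z$ in the initial piece and $u$ in the hanging tree, so that $K_{(u,z)}=K_u\otimes K_z$.

Let $\gamma$ be a path of type $w$ starting at the base. Its steps in $P$ form a path $\gamma_0$, of length $r$ say. Its \emph{outline} $\kappa$ is the list of its steps, with those in $P$ replaced by blanks, and the others recorded as steps in the two fixed trees. The possible outlines are the same for $P$ and $P'$, and an outline with $r$ blanks can be combined with any $\gamma_0$ of length $r$ from the base.

Up to a permutation of tensor factors determined by $\kappa$, we have $a_\gamma=a_\kappa\otimes a_{\gamma_0}$, where $a_\kappa$ depends only on $\kappa$. The ranges of the $a_{\gamma_0}$ span $(\C^2)^{\otimes r}$, and the ranges of the $a_\gamma$ are mutually orthogonal. So the subspaces $\operatorname{ran}(a_\kappa)\otimes(\C^2)^{\otimes r}$ of $H_w$ are mutually orthogonal. They are the same for $P$ and $P'$.

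Suppose that $a_\gamma^*a_{\gamma'}\neq0$, where $\gamma$ runs from $m$ to $(u,z)$ and $\gamma'$ from $m'$ to $(u',z')$. Then the two paths have the same outline, and $a_{\gamma_0}^*a_{\gamma_0'}:K_{z'}\rightarrow K_z$ is a non-zero $SO(2)$-intertwiner. Hence $\mc H(m,(u,z))\perp\mc H(m',(u',z'))$ unless $u=u'$ and $z$ is a weight of $z'$. This gives $m\sim m'$. It also gives (\ref{eq:index2}), because the weight $0$ occurs only in $1$ and $\det$, and these have no other weight.
\end{proof}

\begin{proposition}\label{prop:proper}
Every vertex $m$ of every tree $Y(P)$ satisfies $m\sim o$.
\end{proposition}
\begin{proof}
For the bases, this follows from Lemma~\ref{lem:move}, (\ref{eq:recentre}) and (\ref{eq:trans}). So suppose that $m\sim o$, and let $e$ be an edge or reversed edge from $m$ to $n$, with label $k$. It suffices to show that $n\sim o$.

Let $P'$ be $L_k^s$ if $e$ is an edge, and $L_k^t$ otherwise. Let $m'$ be the base of $Y(P')$, so that $m\sim m'$, and let $n_\pm$ be its neighbours in $P'$. Translation along the line gives an automorphism $T$ of the realised tree $Y(P')$ with $Tn_+=n_-$. So for $\zeta'\in\mc H(n_+,z')=\mc H(n_-,Tz')$ we have
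\[ \varepsilon_+\otimes\zeta'\in\mc H(m',z'),\qquad \varepsilon_-\otimes\zeta'\in\mc H(m',Tz'). \]
Set $c_\pm=(\varepsilon_\pm^*\otimes1)a_e:K_n\rightarrow K_m$. For a path $\gamma$ from $n$ to $z$, and $\xi\in K_z$, $\eta\in K_m$,
\[ \big(\zeta(\gamma;\xi,c_\pm^*\eta)\,\big|\,\zeta'\big)=\big(\zeta(e\gamma;\xi,\eta)\,\big|\,\varepsilon_\pm\otimes\zeta'\big). \]
As $c_+^*c_++c_-^*c_-=1$, the vectors $c_\pm^*\eta$ span $K_n$. So $\mc H(n,z)\perp\mc H(n_+,z')$ whenever $\mc H(m,z)$ is orthogonal to both $\mc H(m',z')$ and $\mc H(m',Tz')$. Thus $n\sim n_+$.

Finally, $Y(P')$ based at $n_+$ is isomorphic to the based tree grown from the other line with label $k$. So $n_+$ is a point with $n_+\sim o$, and $n\sim o$ by (\ref{eq:trans}).
\end{proof}

\subsection{Mixing the labels}

\begin{lemma}\label{lem:cones}
Let $e$ be an edge of $Y$. As a rooted, weighted, directed tree, the part of $Y$ beyond $e$, as seen from $o$, depends only on $\rho(e)$ and on whether $e$ points towards $o$.
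\end{lemma}
\begin{proof}
Say that an edge of weight $2^{-j}$ has \emph{level} $j$. Let $e$ have label $k$ and level $j$, and let $m$ be its endpoint further from $o$. It suffices to show that the levels of the edges leaving $m$, and of those entering $m$, counted with multiplicity, depend only on $j$ and on whether $m=s(e)$. Isomorphisms can then be built one generation at a time.

By (\ref{eq:weight}), the levels of the edges at $m$ in the piece containing $e$ are as follows.
\[ \begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{m=s(e)} & \multicolumn{2}{c}{m=t(e)}\\
\text{position of }m & j & \text{levels} & j & \text{levels}\\ \hline
\det & k-1 & k-1 & k+1 & k+1\\
V_1 & k+1 & k,\ k+1,\ k+1 & k-1 & k-1,\ k-1,\ k\\
\text{any other} & k & k,\ k & k & k,\ k
\end{array} \]
In each half of the table, $j=0$ arises in only one way. So assume that $j\geq1$.

If $m=s(e)$, the attached pieces contribute two edges leaving $m$ at each level $1,\ldots,k-1$, and one at each level from $k$ onwards. In all three rows, the total is two edges at each level $1,\ldots,j$, together with one more at each level from $j$ onwards. The edges entering $m$ come from the lines $L_l^t$, whatever $k$ is.

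If $m=t(e)$, the attached pieces contribute one edge entering $m$ at each level $2,\ldots,k$, and two at each level from $k+1$ onwards. In all three rows, the total is one edge at each level $2,\ldots,j$, together with two more at each level from $j$ onwards. The edges leaving $m$ come from the forks $F_l^s$, whatever $k$ is.
\end{proof}

For each $k\geq1$, consider the vertex $V_2$ of the fork $F_k^s$ based at $o$. It is a source. Let $d_k$ be the edge from it to $V_3$, and let $d_k'$ be the first edge of the fork $F_{k+1}^s$ attached to it. Both edges point away from $o$ and have weight $2^{-k}$, but their labels are $k$ and $k+1$. The subtrees beyond all these edges are disjoint. So by Lemma~\ref{lem:cones} there is an automorphism $\beta$ of the weighted directed tree $Y$ with
\[ \beta^2=\id,\qquad \beta o=o,\qquad \beta d_k=d_k'\quad(k\geq1). \]
As $\beta$ preserves weights, we get a realisation of a second copy $Y'$ of this weighted tree by setting
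\[ K_m'=K_m\oplus K_{\beta m},\qquad D_m'=D_m\oplus D_{\beta m},\qquad a'_{e,i}=a_{e,i}\oplus a_{\beta e,i}. \]
Its spaces $\mc H'(m,n)$ are the closures of $\mc H(m,n)+\mc H(\beta m,\beta n)$. By Proposition~\ref{prop:proper} and (\ref{eq:trans}), the disjoint union of $Y'$ and all the trees $Y(P)$ is therefore proper. Let $\mc A$, $\G$ and $U_\pm$ be formed from this union, as in Section~\ref{sec:graphs}.

\begin{proof}[Proof of Theorem~\ref{thm:example}, apart from unimodularity]
Let $e$ be an edge, and let $H_e\subseteq\ell^2(I)$ be the span of the vectors $\zeta(e;\xi,\eta)$. There are no parallel edges. So, taking $b$ and $c$ of rank one in $X_{b,c}$, we see that $\pi_+(\mc A)$ contains the rank-one operators formed from any two of these vectors. That is, it contains $\mc B(H_e)$.

For an edge in a fork with label $k$, the space $H_e$ is a non-zero $O(2)$-invariant subspace of $E_k$, and so equals $E_k$. For the edge $d_k$ of $Y'$ we therefore have $H_e=E_k\oplus E_{k+1}$. Hence $U=U_+$ is irreducible.

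As $\sum_i\lambda_i=2$, Lemma~\ref{lem:vector} gives an invariant vector for $U\tp U_-$ with full supports. So $H^r=\ell^2(I)$. By irreducibility $H_c=\{0\}$, and so $U=U_r$. By Theorem~\ref{thm:coeff}, all coefficients of $U$ lie in $\E_0$. However, Lemma~\ref{lem:schmidt} shows that the diagonal coefficient $x$ at $e_i$ has $\ip{M}{xx^*}\geq\lambda_i/2$. The last assertions follow from Corollary~\ref{cor:twosided}.
\end{proof}

\subsection{Unimodularity}

\begin{proposition}
The quantum group $\G$ is unimodular.
\end{proposition}
\begin{proof}
Let $g=\epsilon\circ\sigma=\epsilon\circ\sigma'$, a character of $\mc A$. The modular element of $\G$ is positive, so it suffices to show that the convolution square of $g$ is $\epsilon$. By (\ref{eq:modular}), $\sigma=S^2(\id\otimes g)\Delta$ and $\sigma'=S^{-2}(g\otimes\id)\Delta$. This gives Radford's formula,
\begin{equation}\label{eq:radford}
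(g\otimes\id)\Delta(x)=\delta\,S^4\big((\id\otimes g)\Delta(x)\big)\,\delta^{-1}.
\end{equation}

We first compute $\delta$. Take $\psi=\psi_o$. By uniqueness and Proposition~\ref{prop:haar}, $\psi(X_{m,n})=\psi(X_{m,m})$ for points $m,n$ in the same tree. Let $\mu(P)=\psi(X_{m,m})$, where $m$ is the base of $Y(P)$. By (\ref{eq:index2}), the value of $\mu$ on a line is twice its value on the corresponding fork. Isomorphic based trees give the same projection $X_{m,m}$, so (\ref{eq:recentre}) yields
\[ \mu(L_k^s)=2^k,\qquad \mu(L_k^t)=2^{1-k}. \]
Let $m$ be the base of $Y(L_k^s)$, and let $n$ be either of its neighbours in $L_k^s$. The product of $X_{m,n}\otimes1$ with $\Delta(X_{m,m})$, in either order, is $X_{m,n}\otimes X_{n,m}$. As $\psi(X_{n,m})=\mu(L_k^t)$, applying $\id\otimes\psi$ gives
\[ X_{m,n}\delta^{-1}=\delta^{-1}X_{m,n}=2\cdot4^{-k}X_{m,n}. \]
The two projections $\pi_+(X_{m,n})$ sum to the projection onto $E_k$. Hence $\pi_+(\delta x\delta^{-1})_{ij}=(\lambda_j/\lambda_i)^2\pi_+(x)_{ij}$. Starting from $L_k^t$ gives the same for $\pi_-$, with each $\lambda_i$ inverted. By (\ref{eq:s2}) and (\ref{eq:radford}), the elements $(g\otimes\id)\Delta(x)$ and $(\id\otimes g)\Delta(x)$ thus have the same images under $\pi_\pm$.

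Define $R:B\rightarrow B$ by $(Rc|b)=g(X_{b,c})$. As $g$ is a character and the realisation is proper, this matrix has finitely many non-zero entries in each row and column. By (\ref{eq:hom}) we have the finite sum $X_{b,cc'}=\sum_{f,f'}(ff'|b)X_{f,c}X_{f',c'}$, so $R$ is multiplicative. The previous paragraph shows that $R$ commutes with the $\alpha^\pm_{ij}$, and hence with all $\alpha^w_{ij}$.

Let $m$ be the base of some $Y(P)$, so that $R$ preserves $B^m$. By Proposition~\ref{prop:haar}, $\sigma'$ fixes $\iota_m(B^m)$, and so $(Rc|1_m)=(c|1_m)$ for $c\in B^m$. Replacing $c$ by $\alpha^w_{ij}(c)$ gives $\iota_m(Rc)=\iota_m(c)$. Thus $R$ is the identity on $B^m$.

For a vertex $m$ of $Y'$, split $\mc B(K_m\oplus K_{\beta m})$ into its four corners. The maps $\alpha_{ij}^w$ respect this splitting, so $X_{b,c}=0$ for $b,c$ in corners of different kinds. The diagonal corners give the same elements $X_{b,c}$ as $Y$ does, so $R$ fixes them. Being multiplicative, $R$ then acts on the two off-diagonal corners by scalars $r_m$ and $r_m^{-1}$. As $R$ commutes with the $\alpha^+_{ij}$, and $Y'$ is connected, $r_m$ does not depend on $m$.

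Finally, let $f,f^*$ be the off-diagonal matrix units at the vertex $o$ of $Y'$. Summing over the paths of type $w$ from $o$ to $o$, and using $\beta^2=\id$,
\[ \pi_w(X_{f,f})_{ij}=\sum_\gamma a_{\gamma,i}\overline{a_{\beta\gamma,j}}=\sum_\gamma a_{\beta\gamma,i}\overline{a_{\gamma,j}}=\pi_w(X_{f^*,f^*})_{ij}. \]
So $r_o=r_o^{-1}$. Thus $R^2=\id$, which says that the convolution square of $g$ is $\epsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bct} E. B\'edos, R. Conti, L. Tuset, \emph{On amenability and co-amenability of algebraic quantum groups and their corepresentations}, Canad. J. Math. 57 (2005); arXiv:math/0111027.

\bibitem{cn} X. Chen, C.-K. Ng, \emph{Property $T$ for general locally compact quantum groups}, arXiv:1509.02262.

\bibitem{dd} B. Das, M. Daws, \emph{Quantum Eberlein compactifications and invariant means}, arXiv:1406.1109.

\bibitem{dds} B. Das, M. Daws, P. Salmi, \emph{Admissibility Conjecture and Kazhdan's Property (T) for quantum groups}, arXiv:1804.03969.

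\bibitem{daws} M. Daws, \emph{Remarks on the quantum Bohr compactification}, arXiv:1307.1412.

\bibitem{dy} K. De Commer, M. Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II}, J. Reine Angew. Math. 708 (2015).

\bibitem{dvw} L. Delvaux, A. Van Daele, S. Wang, \emph{A note on Radford's $S^4$ formula}, arXiv:math/0608096.

\bibitem{G} R. Godement, \emph{Les fonctions de type positif et la th\'eorie des groupes}, Trans. Amer. Math. Soc. 63 (1948).

\bibitem{has} T. Hasebe, \emph{A three-state independence in non-commutative probability}, arXiv:1009.1505.

\bibitem{krs} J. Krajczok, A. Skalski, \emph{Separation properties for positive-definite functions on locally compact quantum groups and for associated von Neumann algebras}, arXiv:2309.10046.

\bibitem{ku} J. Kustermans, \emph{Locally compact quantum groups in the universal setting}, Internat. J. Math. 12 (2001).

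\bibitem{ku2} J. Kustermans, \emph{Universal $C^*$-algebraic quantum groups arising from algebraic quantum groups}, arXiv:funct-an/9704006.

\bibitem{kv} J. Kustermans, S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem{kvd} J. Kustermans, A. Van Daele, \emph{$C^*$-algebraic quantum groups arising from algebraic quantum groups}, Internat. J. Math. 8 (1997).

\bibitem{kuz} Y. Kuznetsova, \emph{Invariant means on subspaces of quantum weakly almost periodic functionals}, arXiv:2206.12591.

\bibitem{ks} D. Kyed, P. M. So{\l}tan, \emph{Property (T) and exotic quantum group norms}, J. Noncommut. Geom. 6 (2012).

\bibitem{lvd} M. B. Landstad, A. Van Daele, \emph{Compact and discrete subgroups of algebraic quantum groups I}, arXiv:math/0702458.

\bibitem{rol} L. Rollier, \emph{Equivariant Tannaka--Krein reconstruction and quantum automorphism groups of discrete structures}, arXiv:2405.03364.

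\bibitem{rv} L. Rollier, S. Vaes, \emph{Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups}, Int. Math. Res. Not. (2024).

\bibitem{soltan} P. M. So{\l}tan, \emph{Quantum Bohr compactification}, Illinois J. Math. 49 (2005).

\bibitem{vd2} A. Van Daele, \emph{The Haar measure on a compact quantum group}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{vd} A. Van Daele, \emph{An algebraic framework for group duality}, Adv. Math. 140 (1998).

\bibitem{vis} A. Viselter, \emph{Weak mixing for locally compact quantum groups}, arXiv:1504.01292.

\end{thebibliography}

\end{document}
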